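# Tilings of the Sphere by Congruent Almost Equilateral Pentagons: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of edge-to-edge tilings of the sphere by congruent pentagons with edge combination a⁴b. One quaternion identity yields six linear inequalities among the angles. Together with counting, these reduce the problem to tilings by centrally symmetric octagons, which we determine directly. The result is the list of Cheung, Luk and Yan, with one omitted flip modification restored.

## 1 Introduction

A pentagon that tiles the sphere edge-to-edge has one of five edge combinations [9]. Four of them were classified in [1, 9, 10]. The last one, a⁴b, was classified by Cheung, Luk and Yan [4]. Such an *almost equilateral* pentagon has consecutive vertices A, B, D, E, C, with angles α, β, δ, ε, γ. The edge DE has length b, and the other four edges have length a ≠ b. All vertices of a tiling have degree at least 3, and f is the number of tiles.

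**Theorem.** *The edge-to-edge tilings of the sphere by congruent almost equilateral pentagons are the following.*

1. *The pentagonal subdivisions of the tetrahedron, octahedron and icosahedron. These are one parameter families with f = 12, 24, 60.*
2. *For each f ≥ 16 divisible by 4, the earth map tiling E1 by a symmetric pentagon. For f ≡ 4 mod 8, also its flip modifications F₁E1 and F₂E1.*
3. *For each f ≥ 16 divisible by 4, the one parameter family of earth map tilings E2. For f ≡ 4 mod 8, also its rotation modification RE2. Two special pentagons admit more tilings:*
   - *For α = β and f ≡ 4 mod 8: the flip modifications F₁E2 and F₂E2, the tilings F₂′E2 and F₂″E2 obtained from F₂E2 by flipping and shifting a four-tile patch 𝒜, and the tiling F₁′E2 obtained from F₁E2 by flipping 𝒜.*
   - *For α = γ and f = 16: the flip modification S₁₆.*

In [4] the earth map tilings start at f = 12. For that value, E2 is the subdivision of the tetrahedron and E1 is the regular dodecahedron.

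The only substantial difference from the statement in [4] is F₁′E2. There F₁E2 is said to contain no copy of 𝒜, but it contains exactly one, and flipping this copy gives a further tiling. The tiling is not new: it is the case AVC 2 in Table 3 of Liao, Shu and Wang [7].

Two proofs are known. The proof in [4] takes 174 pages. The proof of Liao, Shu and Wang [7] and of Liang, Liao, Hu and Wang [6] takes 68 pages. It separates irrational from rational angles, finds roots of unity on curves and surfaces by computer algebra, and quotes the classification of quadrilateral tilings for the symmetric pentagon.

The present proof rests on three simplifications.

- The geometry enters mainly through six *linear* inequalities. We need no special tiles, no Diophantine equations, and no separate treatment of equal angle values.
- We first prove that, for a non-symmetric pentagon, no vertex contains two copies of ε. This is still a case analysis. It ends with thirteen explicit lists of angles, each excluded by evaluating two formulas.
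- The tiles then pair up into octagons, and a single argument gives all the modifications of E2 for α = β.

Much of the language comes from earlier work. Adjacent angle deduction and the counting arguments are due to Wang and Yan [9, 10], and weighted counting is also the starting point of Rao's work in the plane [8]. Fans, half earth maps, the patch 𝒜, and the use of a product of rotations come from [4]. So do formula (3.4) and the idea of the first case of Proposition 3. The sign rule after Lemma 6 goes back to [3], and the point on a bisector in Section 3.4 appears in [7]. We reprove all of this where we use it.

We quote only three results, which [4] also quotes.

- The tile is a simple pentagon [5, Lemma 1]. Hence a < π.
- Every tiling by 12 congruent pentagons is a pentagonal subdivision of the tetrahedron [2, 5]. The tile has consecutive edges x, x, y, y, z, with angle 2π/3 between the two edges x and between the two edges y. For a⁴b this forces x = y.
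- A pentagonal tiling cannot have exactly one vertex of degree greater than 3 [11, Theorem 1]. Hence f ≠ 14.

We therefore assume f ≥ 16 in the classification.

Section 2 describes the tilings, and Section 3 develops the tools. Section 4 treats the symmetric pentagon. Sections 5 and 6 treat the non-symmetric pentagon, according to whether some vertex contains two copies of ε.

## 2 Construction

Angles and lengths are measured in units of π, and sin x stands for the sine of πx. We put

κ = 4/f, σ = δ + ε.

Suppose copies of a pentagon are glued into a topological sphere, with angle sum 2 at every vertex. The surface has constant curvature 1, so it is the unit sphere. It is therefore enough to describe the gluings. The pentagons are constructed in Section 3.4.

### Pentagonal Subdivision

Let α + σ = 2, β = 2/3 and γ = 2/k, with k = 3, 4, 5. In the tetrahedron, octahedron or icosahedron, place B at the centre of a face, C at a vertex, and the midpoint of DE at the midpoint of an edge. The images of the pentagon under the rotation group form the tiling. Its vertices are αδε, β³ and γᵏ.

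### Earth Map Tilings and Flip Modifications

Glue two tiles along their b-edges, with δ next to ε. We call the resulting octagon a *lens*. It has two opposite *tips* of angle 2κ, joined by two *sides* of four edges each.

- For E1, take α = 2κ, β = γ = 1 − κ and δ = ε = (1 + κ)/2. The tips are the corners α, and both sides have corners (β, σ, β).
- For E2, take α + σ = 2, β = 1 − κ and γ = 2κ. The tips are the corners γ. Read from a tip, one side has corners u = (α, β, σ) and the other has v = (σ, β, α). The roles are exchanged at the other tip.

Place k lenses with consecutive tips at a point P. For E2, let u face v. Neighbouring lenses share one edge for E1 and two edges for E2. Insert a lens in each of the k − 1 gaps; for E2, let u face u and v face v. The far tips of these lenses meet at a point Q. We call this a *sector*. Closing it up, with f/4 lenses in each layer, gives the earth map tiling.

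Let f = 8q + 4. The sector with k = q + 1 is the *half earth map* H.

For E1, the boundary of H is a 10-gon with angles alternately 1 + κ and 1 − κ. The complement has the same shape. A second copy of H fills it, with P at any of five vertices. One choice gives E1. The other four form two mirror pairs, and give F₁E1 and F₂E1.

For E2, number the boundary vertices of H by j ∈ ℤ/12, starting from P = 0 along the side u. The angles of H at j ≡ 0, 1, 2, 3 mod 4 are 2 − β, α, β, 2 − α. So a second copy of H can be attached by j ↦ n + j, for n = 2, 6, 10. The choice n = 6 gives E2, and the other two give RE2.

### Modification of the Second Earth Map Tiling in Case α = γ

Let f = 16 and α = γ = 1/2. The four lenses at a pole of E2 form a cap, whose boundary angles are 3/2, 3/2, 1/2, 1/2 repeated four times. The cap has rotations of order 4, and its boundary also has reflections. Reflecting one of the two caps gives S₁₆.

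### Modifications of the Second Earth Map Tiling in Case α = β

Write +, −, t for corners of values 1 − κ, 1 + κ, 2κ. For α = β we have u = (+, +, −) and v = (−, +, +). The second copy of H can now also be attached by j ↦ n − j. The choices n = 9, 5, 1 give F₁E2, F₂E2, F₃E2.

The *patch* 𝒜 consists of two lenses sharing three consecutive edges. A tip of the second lens lies at the first corner of a side u of the first, and the second faces the first with its side v. The patch has two tips, and both of its sides have angles (−, +, +, −). So it can be *flipped*, that is, reflected so as to exchange its sides. At each boundary angle −, the flip exchanges a single corner − with a pair of corners t, +.

Two lenses in H share at most two consecutive edges, and the boundary of H passes from one lens to another at j = 0, 4, 6, 8. Comparing the two halves, we find no patch in E2 and RE2, one in F₁E2, one in F₂E2, and two in F₃E2.

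The patch of F₁E2 lies along the boundary from j = 9 to j = 12. No other lens meets it along more than two consecutive edges. So its flip gives a tiling F₁′E2 that contains no further patch. The four vertices of F₁′E2 of degree greater than 3 are all γ^q δε.

Flipping the patch of F₂E2 puts each of its two lenses next to the remaining 2q lenses of the other half. Such a lens forms a patch with its neighbour there, and successive flips carry it across those 2q lenses. This is the *shift* of [4]. Shifting one lens gives F₂′E2, and shifting both gives F₂″E2. These symbols together denote all the other tilings obtained from F₂E2 by repeated flips. We will see that F₃E2 is among them.

## 3 Technique

### 3.1 Notations and Conventions

The letters α, β, γ, δ, ε name corners of the tile, whether or not their values are distinct. We write αβ² for a vertex with exactly these corners, and αβ²⋯ for a vertex containing them. Every vertex has angle sum 2.

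A *b-vertex* contains δ or ε, and a *b̂-vertex* does not. The b-edges cut a b-vertex into *fans*. A fan has δ or ε at each end, and only α, β, γ in between. It is a δ²-fan, δε-fan or ε²-fan according to its ends, and it is *empty* if nothing lies between them. In particular, the total number of δ and ε at a vertex is even.

A *side* of a corner is an a-edge at that corner. We write β_α for the side of β that leads to α, and similarly for the others. The corners δ and ε have one side each, denoted by the same letter. We write x|y, and say that x *meets* y, if two tiles are adjacent at a vertex along the sides x and y. We omit subscripts when they do not matter.

Passing to the other end of an edge exchanges

δ ↔ β_δ, β_α ↔ α_β, α_γ ↔ γ_α, γ_ε ↔ ε.

This is *adjacent angle deduction*. For example, δ|α_γ occurs if and only if β_δ|γ_α occurs. We use it constantly.

We call β_α and γ_α *inner*, and β_δ and γ_ε *outer*. Two inner sides meet if and only if α|α occurs. Two outer sides meet if and only if there is an empty fan. A *run* is a maximal sequence of consecutive corners β, γ that is not the whole vertex.

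For lenses with corners +, −, t, the angle sum allows only the following vertices:

- the ordinary vertices +− and ++t;
- the *pole* t^(f/4);
- for f = 8q + 4, the *positive half pole* +t^(q+1) and the *negative half pole* −t^q. Here q ≥ 2.

We will deduce discs of lenses that also occur in a tiling of Section 2. Such a disc is embedded, because a local isometry from a disc in the sphere extends to an isometry of the sphere.

### 3.2 Counting

The area of the tile gives

α + β + γ + σ = 3 + κ.

By Euler's formula there are 3f/2 + 2 vertices, and the sum of (degree − 3) over all vertices is f/2 − 6 > 0. Each letter occurs f times.

**Lemma 1.**

1. *There are f fans, with equally many δ²-fans and ε²-fans. There are at least f/2 + 2 b̂-vertices.*
2. *More than f vertices have degree 3. Among them are a b-vertex, a b̂-vertex, and a vertex missing any given letter.*
3. *If a vertex has more of one letter than of another, then the opposite holds at some vertex.*
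4. *If the letters are given weights with sum 3, then some vertex has weight less than 2.*
5. *Either δ occurs at a degree 3 vertex, or one of δ⁴, δ³ε is a vertex. The same holds with δ and ε exchanged.*

*Proof.* The first and third statements follow by counting corners. At most f/2 − 6 vertices have degree greater than 3, so at least f + 8 have degree 3. At most f of these are b-vertices, at most f are b̂-vertices, and at most f contain a given letter. This proves the second statement. For the fourth, the total weight 3f is less than twice the number of vertices. For the fifth, give δ weight 1/3 and the other letters weight 2/3. ∎

**Lemma 2.**

1. *A δ²-fan containing no β or γ implies β|β. An ε²-fan containing no β or γ implies γ|γ.*
2. *A vertex β³ implies α|δ, and a vertex γ³ implies α|ε.*
3. *Suppose two inner sides never meet. Then every run has an inner end. If two outer sides meet, they lie in a run with two inner ends. The same holds with inner and outer exchanged.*

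*Proof.* A δ²-fan with k corners α has k + 1 interior edges and only k sides α_γ. So two sides from {δ, α_β} meet, which gives β|β. The ε²-fan is similar.

Along consecutive corners β, γ, meetings of two inner sides alternate with meetings of two outer sides. This gives the third statement. It also shows that an inner side meets an outer side at β³ and γ³, which gives the second. ∎

The next three lemmas are used in both Sections 5 and 6. They do not depend on the order of β and γ.

**Lemma 3.** *If βδε is a vertex and is the only vertex βε⋯, then β²⋯ or αβ⋯ is a vertex.*

*Proof.* Suppose not. Then δ and α_β meet none of δ, α_β, β_α, γ_α. So βδε has δ|β_δ and β_α|ε. There is no ε|β_δ, and hence no δ|γ_ε. Since α + γ = 1 + κ, there is no vertex α²γ²⋯.

Walk around a vertex without β, leaving a corner through δ or α_β. We enter each α through α_γ and each γ through γ_ε, until we reach ε or cross γ_α|γ_α.

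A δ²-fan has δ|α_γ or δ|β_δ at each end, so it has δ|α_γ at both ends. It then contains γ_α|γ_α, and hence α²γ², which is impossible. So there are no δ²-fans and no ε²-fans.

The two walks away from α_γ|α_γ would produce an ε²-fan or α²γ². So there is no α_γ|α_γ, and no γ_α|γ_α. Every walk from δ now reaches ε, so there is no α_γ|ε, and no γ_α|γ_ε. There is no ε|ε either. Thus γ never meets γ.

A vertex containing β, other than βδε, would be βγᵏ with k ≥ 2. So all f corners β lie at βδε, and each of the f sides α_β meets one of the f sides γ_ε. A b̂-vertex then consists of equally many α and γ. This contradicts 1 < α + γ < 2. ∎

**Lemma 4.** *Suppose βε⋯ can only be βδε, and neither β²⋯ nor βγ⋯ is a vertex. Then β occurs only at βδε, βδ² and α²β. The sides δ and α_β meet only β or γ_ε.*

*Proof.* The sides δ and α_β meet none of δ, α_β, α_γ, ε. At a vertex containing β, each of them must meet that single β. This leaves the three listed vertices, at which β does not meet α_γ. Hence γ_α meets neither δ nor α_β. ∎

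**Lemma 5.** *Suppose αε⋯ can only be αδε, and neither α²⋯ nor αβ⋯ is a vertex. Then every run has an inner end, and each inner end is β_α|ε or γ_α|α_γ. A run with two inner ends has β_α|ε at both.*

*Proof.* Inner sides meet no inner side, no δ and no α_β. By Lemma 2, every run has an inner end, and this end meets ε or α_γ. If one end of a run meets α, the other end meets neither ε nor another α_γ. This excludes γ_ε|α_γ, and hence ε|γ_α. It also gives the last statement. ∎

### 3.3 Geometry

Put p = (ε − δ)/2, r = (β − γ)/2 and m = (β + γ)/2.

**Lemma 6.** *A simple almost equilateral pentagon satisfies*

$$\sin\tfrac b2\,\sin p=\sin a\,\sin\tfrac\alpha2\,\sin r, \tag{3.1}$$

$$\cos\tfrac b2\,\sin\tfrac{\alpha+\sigma}2=-\cos m-2\sin^2a\,\sin^2\tfrac\alpha2\,\sin\tfrac\beta2\,\sin\tfrac\gamma2. \tag{3.2}$$

*If β ≠ γ, then also*

$$2\sin\tfrac\beta2\,\sin\tfrac\gamma2\,\cos a=\sin r\cot p+\sin m\cot\tfrac\alpha2, \tag{3.3}$$

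$$\sin\tfrac\beta2\,\sin\delta\,\cos a=\cos\tfrac\beta2\cos\delta+\frac{\sin\frac\gamma2\,\sin p\,\cos\frac{\sigma-\alpha}2}{\sin\frac\alpha2\,\sin r}. \tag{3.4}$$

*Proof.* Move a frame around the boundary. Travelling along an edge and turning at a corner θ are represented by the unit quaternions

$$Y=e^{\pi\mathbf j a/2},\qquad Y_b=e^{\pi\mathbf j b/2},\qquad Z_\theta=e^{\pi\mathbf k(1-\theta)/2}.$$

A simple closed curve deforms to a small circle, around which the frame makes one full turn. So the total product is −1. Put

$$N_\theta=YZ_\theta Y=\sin\tfrac\theta2\,(\cos a+\mathbf j\sin a)+\mathbf k\cos\tfrac\theta2.$$

The relation can be written in the two forms

$$YZ_\beta N_\alpha Z_\gamma Y=-Z_\delta^{-1}Y_b^{-1}Z_\epsilon^{-1},\qquad Z_\alpha N_\gamma Z_\epsilon Z_\delta=-N_\beta^{-1}Z_\delta^{-1}Y_b^{-1}Z_\delta .$$

The **i**-component of the first form is (3.1). Its other components are

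$$\begin{aligned}\cos\tfrac b2\cos\tfrac\sigma2&=U\cos a-W\sin a,\\ \sin\tfrac b2\cos p&=U\sin a+W\cos a,\\ \cos\tfrac b2\sin\tfrac\sigma2&=\cos a\,\sin\tfrac\alpha2\,\sin m-\cos\tfrac\alpha2\cos m,\end{aligned}\tag{3.5}$$

where U = −cos a sin(α/2) cos m − cos(α/2) sin m and W = sin a sin(α/2) cos r. The first and third equations give (3.2). The second, divided by (3.1), gives (3.3).

The **i**-component of the second form is

$$\sin a\,\sin\tfrac\gamma2\,\cos\tfrac{\sigma-\alpha}2=\sin\tfrac b2\,\bigl(\cos a\,\sin\tfrac\beta2\,\sin\delta-\cos\tfrac\beta2\cos\delta\bigr).$$

Eliminating b by (3.1) gives (3.4). ∎

By (3.1), the numbers β − γ and ε − δ have the same sign. So either the pentagon is *symmetric*, with β = γ and δ = ε, or we may name the corners so that β > γ and δ < ε.

**Lemma 7.** *Suppose β > γ and δ < ε < 1.*

- **(G1)** *2α + β + γ > 2. In particular, α + β > 1.*
- **(G2)** *If α + β + γ ≤ 2, then β + δ < γ + ε.*
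- **(G3)** *If α + 2ε ≤ 2 and β + 2γ ≤ 2, then α + γ > 1.*
- **(G4)** *If |σ − α| < 1, then β + 2δ > 1.*
- **(G5)** *If β + σ = 2, then α + β + 2δ > 2.*
- **(G6)** *If α + β + γ = 2 and β ≤ 1 − κ, then β + 2δ > 1 + γ.*

*Proof.* We have 0 < p < 1/2 and 0 < r < 1. Using cos a < 1 in (3.3) and (3.4) gives

$$\sin p\,\sin(m+\tfrac\alpha2)<\sin\tfrac\alpha2\,\sin(p-r), \tag{3.6}$$

$$\sin\tfrac\gamma2\,\sin p\,\cos\tfrac{\sigma-\alpha}2<-\sin\tfrac\alpha2\,\sin r\,\cos(\delta+\tfrac\beta2). \tag{3.7}$$

If (G1) fails, then sin(m + α/2) ≥ sin(α/2). So (3.6) gives sin(p − r) > sin p, which is impossible. In (G2), the left side of (3.6) is non-negative, so p > r.

For (G3), suppose α + γ ≤ 1. Then cot(α/2) ≥ tan(γ/2), and (3.3) gives

sin r cot p < cos r − cos m − sin m tan(γ/2) = sin r tan(γ/2).

So 2p > 1 − γ, and α + 2ε > α + σ + 1 − γ = 4 + κ − β − 2γ > 2, a contradiction.

In (G4), the left side of (3.7) is positive, so δ + β/2 > 1/2.

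In (G5), we have α + γ = 1 + κ, and (3.7) becomes

sin(γ/2) sin(r + κ/2) sin p < sin(α/2) sin r cos p.

Since sin(γ/2) sin(r + κ/2) − cos(α/2) sin r = sin(κ/2) sin(β/2) > 0, we get p < α/2. This is the claim.

In (G6), we have σ = 1 + κ. Suppose β + 2δ ≤ 1 + γ. Then p ≥ r + κ/2 and −cos(δ + β/2) ≤ sin(γ/2). Put x = (α − κ)/2, so that x − r = 1 − β − κ/2 > 0. Now (3.7) gives sin(r + κ/2) sin x < sin r sin(x + κ/2). But the left side minus the right side is sin(κ/2) sin(x − r) > 0. ∎

### 3.4 Existence of Pentagon

Suppose α + σ = 2 and β > γ, so that β + γ = 1 + κ. We use (3.2), and we use p < 1 − α/2 in (3.3), to get

$$2\sin^2a\,\sin^2\tfrac\alpha2\,\sin\tfrac\beta2\,\sin\tfrac\gamma2=\sin\tfrac\kappa2,\qquad \cos a>\cot\tfrac\alpha2\,\cot\tfrac\beta2. \tag{3.8}$$

Hence, for fixed β and γ, the pentagon has at most one free parameter.

For the values of β and γ in the subdivisions or in E2, take the triangle BCM with angles β/2, γ/2, 1/2. Let O be an interior point on the perpendicular bisector of BC. Reflect O in BC, BM and CM to get A, D and E. Then ABDEC is a convex pentagon with the required angles, with a = OB and b = 2·OM. Along the bisector, a = b is a non-trivial trigonometric equation, so it has finitely many solutions. This gives the one parameter families.

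*The case α = β of E2.* As O moves from BC to CM, the angle α = ∠BOC decreases from 1 to less than 1 − 3κ/2. Indeed, the final triangle BOC has base angles κ and area less than κ/2. So α = β occurs. For f ≥ 20, (3.8) gives a < 0.19, while cos CM = 1/(2 cos(κ/2)) gives CM > 0.32. Hence b ≥ 2(CM − a) > a.

*The case α = γ, f = 16.* Take a < 1/2 with cos²a = √2 − 1. The quadrilateral BACE with right angles at A and C is convex. Its area is less than 1/2, so its two other equal angles are less than 3/4. Attach a triangle BDE along BE, with BD = a and ∠ABD = 3/4. This gives a simple pentagon with α = γ = 1/2 and β = 3/4. By (3.2) we get α + σ = 2. By (3.5) we get cos(b/2) ≈ 0.977, while cos(a/2) ≈ 0.907.

The pentagon for E1 is constructed at the end of the next section.

## 4 Symmetric Pentagon

In this section we write β for both β and γ, and δ for both δ and ε.

**Proposition 1.** *The tilings by a symmetric pentagon are E1, F₁E1 and F₂E1.*

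*Proof.* Suppose βδ² is not a vertex. Then the degree 3 b-vertex is αδ², and the degree 3 vertex without α is β³. This gives f = 12. So βδ² is a vertex, and α + β = 1 + κ.

If α = β, then a degree 3 b̂-vertex again gives f = 12. If α > β, or if β³ is a vertex, then βδ² is the only b-vertex. So there is no α|δ or δ|δ, and β meets β only along inner sides. Hence no three corners β are consecutive. This excludes β³. If α > β, it also excludes every vertex of degree greater than 3, since such a vertex has at most one α.

Therefore αβ² is a vertex, and the angles are those of E1. The tiles pair up into lenses with sides (+, −, +).

Between two adjacent tips at a vertex P, the next vertex is ++t and starts a new lens. This lens follows both neighbours through two vertices +−, and has a corner + at their far tips. So two consecutive new lenses make a vertex ++t, share their last edge, and end together. Thus consecutive tips determine a sector, and a pole determines E1.

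Suppose there is no pole. At a negative half pole, the corner − has a corner + on either side. So the second layer extends by one lens on each side, and ends at a vertex with q + 1 tips. Hence there is always a positive half pole, and the tiling contains H.

Consider the complement of H, a 10-gon with angles alternately + and −. Its five angles + cannot all be filled by single corners, since a lens side would then pair each of them with another. So one is filled by t^q. As before, the second layer extends on both sides. It follows the boundary and ends at the opposite vertex, which is then filled by t^(q+1). So the complement is a copy of H.

*Geometry of Pentagon.* Fix α = 2κ and β = 1 − κ, and let a increase from 0. The symmetric pentagon stays convex until it degenerates to the rhombus with angles α and β. Its area goes from 0 to 2κ, so it takes the value κ.

Put y = (1 − cos a)(1 + cos κ). For σ = 1 + κ, the equations (3.5) become y² − 3y + 1 = 0 and sin(b/2) = (1 − y) sin a sin κ. Hence y = (3 − √5)/2, and the pentagon is unique. Since 2(1 − y) sin κ < 1, we have b ≠ a. ∎

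## 5 ε²⋯ Is a Vertex

In this section β > γ, δ < ε, and ε²⋯ is a vertex. We prove that there is no such tiling.

We have ε < 1, so Lemma 7 applies. By Lemma 1, δ²⋯ is also a vertex. We use three observations, in which θ, ρ, τ are α, β, γ in some order.

- **(O1)** If σ > 1, then a vertex ε²⋯ has no further δ or ε. So there is no ε|ε, there is a δ²-fan, and ε occurs at a degree 3 vertex.
- **(O2)** If σ > 1 and θ + 2ε ≤ 2, then ρ + τ + 2δ > 2, because the two sums add up to 3 + κ + σ. So ρτ⋯ is a b̂-vertex.
- **(O3)** If θ + σ ≥ 2, then θ + δ > 1. So θ²⋯ is a b̂-vertex, and θε⋯ can only be θδε.

**Lemma 8.** *No simple almost equilateral pentagon has the following angles.*

| Row | (α, β, γ, δ, ε) | cos a by (3.3) | cos a by (3.4) |
|---|---|---|---|
| 1 | (10, 6, 4, 2, 6)/9 | 0.21 | 2.76 |
| 2 | (9, 8, 6, 6, 9)/12 | 0.84 | 0.92 |
| 3 | (7, 6, 4, 4, 7)/9 | 0.85 | 1.00 |
| 4 | (12, 10, 6, 6, 12)/15 | 0.87 | 1.06 |
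| 5 | (6, 5, 4, 4, 6)/8 | 0.75 | 1.28 |
| 6 | (10, 8, 6, 6, 10)/13 | 0.76 | 1.35 |
| 7 | (10, 9, 6, 7, 11)/14 | 1.10 | 0.67 |
| 8 | (14, 12, 8, 9, 15)/19 | 1.01 | 0.85 |
| 9 | (6, 10, 8, 6, 10)/13 | 0.90 | 0.97 |
| 10 | (18, 30, 24, 16, 30)/39 | 0.85 | 1.43 |
| 11 | (10, 14, 12, 8, 14)/19 | 0.70 | 2.14 |
| 12 | (12, 10, 8, 8, 11)/16 | 0.89 | 1.06 |
| 13 | (14, 12, 10, 8, 14)/19 | 0.59 | 2.42 |

*Proof.* The two values of cos a, rounded to two decimal places, disagree in every row. ∎

**Lemma 9.** *At least one of α + σ and β + σ is less than 2.*

*Proof.* Suppose not. If α, β ≥ 1, then no vertex contains two of these corners, so there are at least 2f vertices. This is too many. Hence σ > 1, and ε²⋯ contains γ. Then γ + 2ε ≤ 2 ≤ β + σ, and (G2) gives α + β + γ > 2. It follows that α, β > 1 − κ ≥ 3/4 and γ < 1/2.

Let {θ, ρ} = {α, β}, with θ ≥ ρ. By (O3), neither θ²⋯ nor θρ⋯ is a vertex. If θ = ρ, we again get 2f vertices. If θ > ρ, the f vertices containing θ contain no ρ or ε. Every other vertex contains at most two of these 2f corners. Once more there are at least 2f vertices. ∎

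We divide the argument according to the degree 3 vertices that contain δ.

### 5.1 αδ² or αδε

In both cases α + σ ≥ 2 > β + σ. So α > β > γ and α + γ > 1 + κ.

**Proposition 2.** *There is no tiling such that ε²⋯ and αδ² are vertices.*

*Proof.* The only b-vertex containing α is αδ². So α also occurs at a b̂-vertex. Moreover, there is no α|ε, so γ_ε meets no inner side.

**Case. α²⋯ is a vertex.** Then α + β + γ < 2, α < 1 and δ > 1/2. There are no empty fans, and βε² or γε² is a vertex. From δ|α_γ we get β_δ|γ_α, at a vertex Z. Since β + γ + σ > 2, the vertex Z contains no ε.

Suppose γε² is a vertex. Then α + 2β + γ = 2 + 2κ, and βε⋯ is not a vertex. So γ_ε meets only α_γ or ε, and Z has at least as many α as γ. By (G1) this forces Z = αβγ, a contradiction.

Suppose βε² is a vertex. Then α + β + 2γ = 2 + 2κ, so αβγ⋯ is not a vertex. From ε|β_α we get a b̂-vertex αγ⋯. No three corners γ are consecutive, so this vertex is α²γ. Then β + γ + 2δ = 2 + 2κ, and Z is a b̂-vertex. Its side γ_ε must meet α, a contradiction.

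**Case. α²⋯ is not a vertex.** Suppose α + β + γ > 2. Then αβ⋯ is not a vertex, and some αγᵏ is. There α_β meets γ_ε, so γ_α meets another γ. This is impossible.

Hence σ ≥ 1 + κ, and βε² or γε² is a vertex. In both cases α + 2β + γ > 2. Among the sides of β and γ, each of β_α, γ_α, γ_ε can meet only β_δ. So a run contains at most one γ, and a vertex containing γ does not consist of β and γ alone.

If αβγ is not a vertex, then all f corners γ lie in distinct fans without α. But fewer than f fans are without α. So αβγ is a vertex, and it is the only b̂-vertex containing α.

If γε² is a vertex, then β = 2κ ≤ 1/2. So β + 2δ = 2β + γ ≤ 1 + γ, contradicting (G6).

If βε² is a vertex, it is the only vertex ε²⋯. Let z and n be the numbers of βε² and αδ². There are f − n vertices αβγ, so counting β gives z ≤ n. Each βε² gives δ|γ_ε, so counting δ gives z ≤ f − 2n. Hence z ≤ f/3. The f vertices containing α and the f − z vertices containing ε number at least 5f/3, which exceeds 3f/2 + 2. ∎

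**Proposition 3.** *There is no tiling such that ε²⋯ and αδε are vertices.*

*Proof.* We have β + γ = 1 + κ. A b-vertex contains at most one α, and ε²⋯ contains none. So α occurs at a b̂-vertex.

We also have α + β + 2δ > 2. This follows from (O2) if α < 1, from (G4) if 1 ≤ α < 3/2, and from β > 1/2 otherwise. So αβ⋯ is a b̂-vertex.

**Case. Neither α²⋯ nor αβ⋯ is a vertex.** Some αγᵏ is a vertex, with k ≥ 2. So σ = kγ and 2β + σ > 2. Thus a vertex containing ε has at most one β.

By Lemmas 2 and 5, there are no empty fans, and every fan without α contains β_α|ε. So ε²⋯ is a single ε²-fan, and there is a δ²-fan. The latter is a whole vertex αγˡδ², with l ≥ 1, and it has δ|α_β and γ_ε|δ at its ends. From γ_ε|δ we get ε|β_δ. This lies in a fan that also has β_α|ε, so βε² is a vertex.

Take a tile whose ε meets β_α at βε², and follow its boundary.

- At C, γ_ε meets α_β. So C = αγᵏ, and γ_α meets γ_ε.
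- At A, α_γ meets ε. So A = αδε, and α_β meets δ.
- At B, β_α meets β_δ. So B consists of β and γ, and the side β_δ of our tile meets an inner side.
- At D, δ meets α. So D = αγˡδ², and δ meets α_β.

Hence B contains three corners β, and B = β³. Then β = ε = 2/3 and γ = 1/3 + κ. From σ = kγ and ε − δ = lγ we get (k + l)γ = 4/3. So k = 2 and l = 1, which is row 1.

In the remaining cases α + β + γ ≤ 2, so σ ≥ 1 + κ and β + γ + σ > 2. By (G2), γ + ε > 1. Therefore ε²⋯ = θε², with θ = β or γ, and δ = 1 − α + θ/2 ≥ κ + θ/2.

- If θ = β, then (G2) gives 2β < α + γ. So β < 2/3.
- If θ = γ, then βε⋯ is not a vertex, and there is no δ|γ_ε. As there is no γ_ε|γ_ε either, a non-empty δ²-fan contains α or β.

**Case. α + β + γ = 2.** Here α = 1 − κ, and α²⋯ is not a vertex. By (G6), β + δ > 1 + κ/2. So β²⋯ can only be β³.

Suppose β³ is a vertex. Then θ = γ = 1/3 + κ and δ = 1/6 + 3κ/2, and the last inequality gives κ > 1/6. By Lemma 2 there is no β_δ|β_δ, so no δ|δ. A δ²-fan then lies in a vertex with angle sum at least β + γ + 2δ = 4/3 + 4κ > 2.

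So β²⋯ is not a vertex, and there is no δ|δ or δ|α_β. Then αδε has δ|α_γ, there is no α_γ|ε, and γ never meets γ. The only b̂-vertex is αβγ.

If θ = γ, some vertex has more β than γ. It can only be βδ², but β + 2δ < 2.

If θ = β, some b-vertex has more γ than β. It has no α by (O2), and only one fan since γ + 2δ = 1 + 3κ. The inside of this fan is γ or γ|β|γ. The first gives an angle sum below 2, and the second gives one above 2.

**Case. α + β + γ < 2.** Give α and ε weight 3/4, and the other letters weight 1/2. By Lemma 1, αβ² or β³ is a vertex.

Suppose θ = β. Then αβ² is a vertex, and α + γ > 2β gives 2α + γ > 2 and 2 + γ > 4β. From ε|β_α we get a vertex αγ⋯. It is a b̂-vertex by (O2), and has degree at least 4. So 3γ ≤ 2 − α = 2β. Then 2 + γ < 2β + 3γ ≤ 4β, a contradiction.

Suppose θ = γ. If β³ is a vertex, then αβ⋯ is not. So α²⋯ is a vertex, and it is α²γ. If αβ² is a vertex, then α + γ + 2δ = 2 + 2κ. The vertex αγ⋯ given by ε|γ_α is then α²γ or αγ³. We get three families:

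- β³ and α²γ: α = ε = 5/6 − κ/2, β = 2/3, γ = δ = 1/3 + κ.
- αβ² and α²γ: (α, β, γ, δ, ε) = (4 − 2κ, 3 + κ, 2 + 4κ, 2 + 4κ, 4 − 2κ)/5.
- αβ² and αγ³: (α, β, γ, δ, ε) = (4 − 6κ, 3 + 3κ, 2 + 2κ, 2 + 7κ, 4 − κ)/5.

Since δ²⋯ is a vertex, 2 − 2δ is a sum of angles. This gives κ ∈ {1/6, 1/9, 1/15} in the first family and κ ∈ {1/8, 1/13} in the second. In the third, where α > β means κ < 1/9, it gives κ ∈ {1/14, 1/19}. These are rows 2 to 8. ∎

### 5.2 βδε, γδε, βδ² or γδ²

**Proposition 4.** *There is no tiling such that ε²⋯ and one of βδε, γδε, βδ², γδ² are vertices.*

*Proof.* We have β + σ ≥ 2 > α + σ, so α < β and β + γ > 1 + κ. By (O3), β²⋯ is a b̂-vertex, and βε⋯ can only be βδε.

If α + β + γ ≤ 2, then σ > 1, and (G2) gives γ + 2ε > 2. So in that case

ε²⋯ = αᵏε², with kα < γ, and γ|γ occurs. (5.1)

This applies in particular whenever β²⋯ is a vertex.

**Case. α > γ.** Then α + β + γ > 2, and β²⋯ is not a vertex. One of βδε, βδ² is a vertex, so α + β + 2δ > 2, by (G5) in the first case. Hence αβ⋯ is not a vertex. This excludes βδ², which contains δ|β_α. Now Lemma 3 gives a contradiction.

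**Case. α ≤ γ, and neither β²⋯ nor βγ⋯ is a vertex.** We use Lemma 4.

Suppose βδε is not a vertex. Then βδ² and α²β occur f/2 times each, and contain all α and all δ. At the other vertices γ_α can meet only γ_α, so their degrees are even. This leaves no degree 3 vertex without β.

So βδε is a vertex, and α + γ = 1 + κ. Not every ε lies at βδε, so neither does every β. Hence α²β is a vertex, σ = 2α, and 2γ + σ > 2. Thus a vertex containing ε has at most one γ.

Outside βδε, each δ meets its own γ_ε. So ε²⋯ has at most one δ, and contains an ε²-fan. Hence there is a δ²-fan, and it contains two corners γ. This gives γ + δ ≤ 1. By (G5), 2δ > α. Therefore α + 2γ < 2.

At a vertex with α_γ|γ_ε, the side α_β meets a second γ_ε. The vertex has no ε, no room for another α or γ, and no free γ_ε for a δ. So it is αγ², which is impossible. Hence there is no α_γ|γ_ε, and no γ_α|ε.

At a vertex γε⋯, the side γ_α must now meet α_γ, and then α_β needs a second γ. So γε⋯ is not a vertex, and by Lemma 4 neither is αε⋯. By Lemma 2, γ³ is not a vertex. Again there is no degree 3 vertex without β.

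**Case. α ≤ γ, and β²⋯ or βγ⋯ is a vertex.** We have β + γ + 2δ > 2. This follows from (G5) for βδε, from (O3) for γδε, and is clear for βδ² and γδ². So β²⋯ and βγ⋯ are b̂-vertices, and they have degree 3 by (G1). Hence α + β + γ ≤ 2, and (5.1) holds. We note two consequences.

*(i) If βδε is a vertex, then k = 1.* Otherwise γ > 2α and α + γ = 1 + κ give γ > 2/3. Then there is no degree 3 vertex without β.

*(ii) If γδε is a vertex, then γ ≤ 2/3.* Indeed, βε⋯ is not a vertex, so γ_ε meets neither δ nor α_β. Therefore γδε has γ_ε|ε, and γ_ε does not meet α_γ either. The vertex with γ|γ is a b̂-vertex by (O3). If it consisted of α and γ, both present, a run would have two inner ends and contain γ_ε|γ_ε. So it is βγ² or γʲ.

*Subcase. α + β + γ = 2.* Then σ = 1 + κ, and β²⋯ is not a vertex. From ε ≤ 1 − α/2 and (G2) we get γ > (1 + κ)/2. By (ii), γδε is not a vertex, as it requires γ = 1 − κ.

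If βδε is not a vertex either, then β + 2δ ≥ 2, and αε² is a vertex by (O1). So δ = κ + α/2 and γ ≤ 2κ ≤ 1/2, a contradiction.

So βδε is a vertex. By (i), αε² is a vertex and δ = κ + α/2. By (G6), α + κ > γ = 1 + κ − α, so α > 1/2. The b̂-vertices are therefore αβγ and possibly γ³.

A δ²-fan contains β or γ by Lemma 2, and γ + 2δ = 1 + 3κ. So every b-vertex has one fan. Besides βδε and αε², exactly one of αγδ² and γ²δ² is a b-vertex, and it occurs as often as αε².

With γ²δ², there are more γ than α in the tiling. With αγδ², we get α = 1 − 3κ > 1/2 and γ = 4κ < 2/3. Then γ³ is not a vertex, and there are more α than γ.

*Subcase. α + β + γ < 2, and βγ⋯ is a vertex.* This vertex is β²γ or βγ². By (G3), α + γ > 1, so γ > 1/2. We also have δ ≥ 2 − β − ε ≥ 1 − β + α/2.

If β²γ is a vertex, then δ ≥ (α + γ)/2 > 1/2. So γ²⋯ is not a vertex, contradicting (5.1). Hence βγ² is a vertex.

Suppose β²⋯ is not a vertex. A δ²-fan contains β or γ, and γ + 2δ > 1, so there are no empty fans. By Lemma 2, no two inner sides meet at βγ². So α_β meets no α, and no three corners α are consecutive. Then βγ² is the only b̂-vertex, and it occurs at least f/2 + 2 times. This is impossible.

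So β²⋯ is a vertex, and it is αβ². Since 2α > β, we have k = 1 and ε = β. By (G2), δ < γ, which leaves only βδε among the four vertices in the statement. Hence

(α, β, γ, δ, ε) = (2 + 4κ, 4 − 2κ, 3 + κ, 2 + 4κ, 4 − 2κ)/5.

From β|ε we get a vertex αγ⋯ or γδ⋯. Its remaining angle 1 − κ can only be 2α. So κ = 1/13, which is row 9.

*Subcase. βγ⋯ is not a vertex.* Then α_β meets neither α_γ nor ε. So k ≥ 2, and αᵏε² contains α_β|α_β. This gives β_α|β_α, at β³ or αβ². If β³ is a vertex, then (G1) gives α > 1/3, and γ > 2α > β. So the vertex is αβ². It has β_δ|α_β, which gives δ|β_α.

By (O1) and (i), γδε is a vertex. The vertex with δ|β_α has no ε, so β + 2δ ≤ 2. Since δ = 2 − γ − ε ≥ 1 − γ + α, we get β + 2α ≤ 2γ. Now (G1) gives γ > 2/3, contradicting (ii). ∎

### 5.3 No Degree 3 Vertex Contains δ

**Proposition 5.** *There is no tiling such that ε²⋯ is a vertex and no degree 3 vertex contains δ.*

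*Proof.* By Lemma 1, δ⁴ or δ³ε is a vertex, and so is some θε². Hence

1/3 < δ ≤ 1/2 < ε, σ > 1, 3δ + ε ≥ 2.

From δ|δ we get β_δ|β_δ, at a vertex Z. In particular β < 1. If α ≥ γ, then α + γ + σ > 2 shows that αε⋯ can only be αε². If also α < 1, then likewise βε⋯ can only be βε².

There are at most f/2 degree 3 b-vertices, and so more than f/2 degree 3 b̂-vertices. A vertex with a repeated letter occurs at most f/2 times. So either αβγ is a vertex, or there are two different degree 3 b̂-vertices.

**Case. α + β + γ ≥ 2.** If β > α, then β > 2/3. So Z is a b̂-vertex, but its angle sum exceeds 2.

Suppose α > β. Then α > 2/3, and α²⋯ is not a vertex. By Lemma 2, Z does not consist of β and γ alone, and it cannot contain α. So β + δ ≤ 1 and β < 2/3. The only possible degree 3 b̂-vertices are αβγ and αγ², which exclude each other. So every degree 3 vertex is αβγ or θε², and contains θ. This contradicts Lemma 1.

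Suppose α = β. Then Z = β²γ, and it has β_α|γ_ε. So αε² is a vertex, β = 1 − γ/2, ε = 1/2 + γ/4 and δ ≥ 1/2 − γ/12. By (G2), γ > 6/11, and so γ + δ > 1. Hence γ occurs only at α²γ, αβγ and β²γ. These f vertices contain all α and β, leaving none for αε².

In the remaining cases α + β + γ < 2. So (G2) applies, and there are two different degree 3 b̂-vertices.

**Case. α ≤ γ.** At most f/2 vertices contain β², so βγ² or γ³ is a vertex. Then β > 2/3, and (G1) gives Z = αβ², with α < γ ≤ 2/3. The vertex Z has β_α|α_γ, so there is a vertex V = αγ⋯. It has degree at least 4, and contains no β.

If θ = β, then ε|β_δ gives a vertex γδ⋯. Its angle sum is at least α + γ + 2δ, contradicting (O2). So θ = α or θ = γ. In the latter case α + γ + 2δ = 2 + 2κ.

*Subcase. γ³ is a vertex.* If θ = α, then ε|α_β gives a vertex βγ⋯. It is a b̂-vertex by (O2), which is impossible by (G1).

So θ = γ, ε = 2/3 and α > 1/3. Then V = α³γ, α = 4/9 and δ = 4/9 + κ. Hence δ = 1/2. With these values αε⋯ is not a vertex, contradicting Lemma 2.

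*Subcase. βγ² is a vertex.* Then β = 1 − α/2 and γ = 1/2 + α/4. By (G3), α + γ > 1, so α > 2/5.

If δ⁴ is a vertex, then βγ⋯ and γ²⋯ can only be βγ². There is no δ|ε or ε|ε, so no two inner sides meet at βγ². Hence α_γ meets no α. But V is a b̂-vertex with three consecutive α, a contradiction.

So δ³ε is a vertex. If θ = γ, then δ = 1/3 + γ/6, and α + γ + 2δ > 2 gives α > 1/2. No V is then possible. If θ = α, then δ = 1/3 + α/6, and V is α³γ or αγδ². These give rows 10 and 11.

**Case. α > γ.** Since γ + 2ε ≤ 2, (G2) gives β + σ < 2. So α + γ > 1 + κ.

The two degree 3 b̂-vertices are among α³, α²β, αβ², β³, α²γ, β²γ. If α = β, then α = β = 2/3. Otherwise we have β²γ with one of α³, α²β, or we have α²γ with one of αβ², β³. In all cases 1/2 < α, β < 1.

*Subcase. β²γ is a vertex.* Then β > α ≥ 1 − β/2, and Z = β²γ. As before, αε² is a vertex. So βε⋯ is not a vertex. By (G2),

β − γ < ε − δ ≤ (4ε − 2)/3 = (2 − 2α)/3 ≤ β/3.

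Since β = 1 − γ/2, this gives γ > 1/2. From ε|α_γ we get γ_ε|γ_α, at a vertex that can only be γ²δ². That vertex has γ_ε|δ, which gives ε|β, a contradiction.

In the two remaining subcases α ≥ β. Either α = β = 2/3, or α²γ and one of αβ², β³ are vertices.

*Subcase. θ = α or θ = β.* By (O2), α + γ + 2δ > 2. So αδ⋯ is not a vertex, and by Lemma 2 neither is β³.

Suppose α = β = 2/3, and let z ≤ f/2 be the number of degree 3 b-vertices. Then there are at most z + (2f − z)/3 ≤ f vertices of degree 3, which is too few.

So α²γ and αβ² are vertices, and the degree 3 vertex without α is βε². Hence β + γ + 2δ = 2 + 2κ, and β + γ > 1. There is no α|ε or ε|ε, so no three corners γ are consecutive. It follows that βγ⋯ is not a vertex. So there is no δ|ε, and δ = 1/2.

We get γ = (2 + 8κ)/5 and 2γ + σ = 2 + 3κ. The vertex γδ⋯ given by ε|β_δ can only be γ²δ². This is row 12.

*Subcase. θ = γ.* Neither αε⋯ nor βε⋯ is a vertex, so γ_ε meets only α_γ, ε or β_δ. By (O2), αβ⋯ is a b̂-vertex.

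If δ⁴ is a vertex, then there is no δ|ε, and γ_ε meets only α_γ or ε. So γ occurs only at α²γ and γε², and each of these occurs f/2 times. Then α²γ contains every α. This excludes αβ², and by Lemma 2 it also excludes β³.

So δ³ε is a vertex. Then δ = 1/3 + γ/6 and α + β + 2γ/3 = 5/3 + κ. There are three possibilities.

- If α = β = 2/3, then γ > 1/2 and α + γ + 2δ > 2. So αγ⋯ is not a vertex, although ε|γ_α requires one.
- If α²γ and αβ² are vertices, then γ > 2/5 and β + γ > 1. From δ|ε we get a vertex βγ⋯. No three corners γ are consecutive, so it is βγδ². This is row 13.
- If α²γ and β³ are vertices, then αδ⋯ is a vertex by Lemma 2. It has no β or ε, exactly one α, and so at most one γ. Hence it is αγδ². This is row 4. ∎

## 6 ε²⋯ Is Not a Vertex

The pentagon is still non-symmetric. Every vertex has at least as many δ as ε. By Lemma 1, every b-vertex is therefore δεX, where X is a non-empty combination of α, β, γ. There are exactly f such vertices, and there are no empty fans. So two outer sides never meet, and every run has an outer end.

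### 6.1 Angle Combinations

**Proposition 6.** *αδε is a vertex.*

*Proof.* We do not use the order of β and γ in this proof. So if αδε is not a vertex, we may assume βδε is. Then α + γ = 1 + κ. Any other X consists of at least two corners from α and γ.

**Case. No b-vertex contains α.** The corners β and γ meet each other only along inner sides. So runs have length at most 2, and every b̂-vertex contains α. Any other X is γ², with γ_ε at both ends. Hence γ_α meets neither δ nor ε, and α_γ meets no outer side.

A b̂-vertex with only one α would have a run of length 2, with an outer end at α_γ. So each of the f/2 + 2 b̂-vertices contains two corners α, which is too many.

**Case. Some b-vertex contains α, and none contains γ.** Then α|α occurs. So two inner sides meet, in a run with two outer ends, at a b̂-vertex.

Since γ meets neither δ nor ε, the vertex βδε has δ|β_δ. So δ meets no inner side, and β_δ meets no α. Also γ_ε does not meet α_γ. Both ends of the run are therefore γ_ε|α_β. This gives α²γ²⋯, a contradiction.

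**Case. Both α and γ occur at b-vertices.** Then β ≥ α + γ > 1. So β²⋯ is not a vertex, and the larger of α and γ shares no vertex with β. By Lemma 3, α < γ, and Lemma 4 applies.

Some β lies at a b̂-vertex, so α²β is a vertex and σ = 2α. A fan containing γ begins with δ|γ_ε. It continues with a second γ, or with an α whose side α_β meets a second γ. But 2γ + σ > 2. ∎

From now on β > γ again. We have α + σ = 2 and β + γ = 1 + κ.

**Proposition 7.** *One of the following holds.*

1. *β = 2/3, and either αδε is the only b-vertex or α = β.*
2. *β = 1 − κ, and either αδε is the only b-vertex or α = β.*
3. *β = 1 − κ and α = γ, the b-vertices are αδε and γδε, and αβ² is the only b̂-vertex containing α.*

*Proof.* Suppose αδε is the only b-vertex, or α = β. Then a degree 3 b̂-vertex gives 3β = 2 or 2β + γ = 2, and we have the first or second conclusion. So suppose α ≠ β and there is another b-vertex. Then α occurs at a b̂-vertex.

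**Case. Some b-vertex contains β.** Then α ≥ β + γ > 1, and Lemma 5 applies. Every run at a b-vertex ends with β_α|ε. So there is no ε|β_δ, and no δ|γ_ε. The run therefore also begins with β, and α ≥ 2β. But the b̂-vertex containing α is αγᵏ, with k ≥ 2. This contradicts β + γ > 1.

**Case. No b-vertex contains β.** The other b-vertices are γᵏδε, so α = kγ and α + β > 1. The side γ_ε meets neither δ nor α_β, and β_δ does not meet α_β. So γᵏδε has δ|γ_α and γ_ε|ε at its ends. Then there is no γ_α|ε, and no γ_ε|α_γ.

Hence every outer end of a run at a b̂-vertex is β_δ|α_γ. Since α²β²⋯ is not a vertex, no two inner sides meet, and there is no α|α. A b̂-vertex containing α thus has exactly one α and one run, which begins with α_γ|β_δ.

In particular, there is no α_γ|β_α, and so no γ_α|α_β. The run therefore also ends with β, and the vertex is αβ².

A degree 3 vertex without α is β³, β²γ or γδε. The first would give α = β. The other two give α = γ, and then β = 1 − κ. ∎

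### 6.2 Pentagonal Subdivisions

**Proposition 8.** *In the first case of Proposition 7, the tiling is the pentagonal subdivision of the octahedron or the icosahedron.*

*Proof.* We have γ = 1/3 + κ, and the b-vertices are αδε and possibly βδε. The vertices containing γ are γ⁴ for f = 24, γ⁵ for f = 60, and αγ³ or βγ³ for f = 36. All other vertices have degree 3.

Since γ meets neither δ nor ε, a vertex βδε has δ|β_δ. So δ meets no inner side, and β_δ meets no α. Also γ_ε does not meet α_γ. Consequently γ|γ is always γ_α|γ_ε, and β_α|β_δ occurs only at β³.

Write T* for the tile sharing the b-edge of T. Let Ω be the set of tiles T whose side γ_α meets γ_ε, and let sT be the tile containing this γ_ε. For tiles T and T′, the following are equivalent:

- γ_α of T meets γ_ε of T′;
- α_γ of T meets ε of T′;
- α_β of T meets δ of T′*;
- β_α of T meets β_δ of T′*.

So h(T) = (sT)* is the rotation around β³. It is a permutation of Ω, with h³ = 1.

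Let f = 36. Let Ω₁, Ω₂, Ω₃ consist of the first, second and third tiles with γ at a vertex, so that s maps Ω₁ to Ω₂ and Ω₂ to Ω₃. Then Ω = Ω₁ ∪ Ω₂, and the involution * maps Ω₂ ∪ Ω₃ onto Ω₁ ∪ Ω₂. Taking complements, it exchanges Ω₁ and Ω₃, and so it preserves Ω₂. Hence h exchanges Ω₁ and Ω₂, contradicting h³ = 1.

For f = 24 or 60, every tile lies in Ω, and sᵏ = 1 for k = 4 or 5. The permutations s, * and h describe all the gluings. They define a transitive action of the triangle group (2, 3, k), whose order is f. So the action is regular, and the tiling is the pentagonal subdivision. ∎

### 6.3 Earth Map Tilings

**Proposition 9.** *In the third case of Proposition 7, the tiling is S₁₆.*

*Proof.* We have α = γ = 2κ and β = 1 − κ. With x = cos κ, (3.8) becomes

$$\sin^2a=\frac1{2(1-x)(1+x)^2},\qquad \cos a>\frac{x}{1+x}.$$

Hence 4x² − 2x − 1 < 0, which means κ > 1/5. For f = 18, no vertex of degree greater than 3 is possible. So f = 16, and there are two vertices γ⁴.

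At γ⁴ we have γ_α|γ_ε throughout. This gives αδε and then β_α|β_δ, so the four lenses form the cap of Section 2. If the far tip of one of them were also at a vertex γ⁴, the vertex with β_α|β_δ would contain three corners β. So the two caps have no common lens, and they fill the sphere.

Up to rotations of the cap, there are two ways to glue them. They give E2 and S₁₆, and only S₁₆ has the vertex γδε. ∎

**Proposition 10.** *In the second case of Proposition 7, the tiling is E2 or RE2, or else α = β and it is one of F₁E2, F₁′E2, F₂E2, F₂′E2, F₂″E2.*

*Proof.* The tiles pair up into lenses. Write + for α and β, − for σ, and t for γ. Whether or not α = β, the vertices are of the types listed in Section 3.1.

**Step 1. Sectors.** Consider two lenses with adjacent tips at a vertex P. Their facing sides are not both v, since two corners − do not fit at a vertex.

Suppose the sides are u and v. The first vertex is +−, and the second is ++t and starts a new lens. The next corner of the side u is −. So the new lens faces u with u, and faces v with v.

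Suppose both sides are u. The first vertex is ++t and starts a lens N, which faces one of the two sides with u. The next vertex along that side is ++t, and starts a lens that faces that side with u and faces N with v. The two new lenses form a patch, which we call a *defect*.

In either case the gap is occupied by a *filling*, which has a corner + at the far tip of both lenses. Its next angle is − along a side u and + along a side v, and then it ends in a tip. So the fillings on the two sides of a lens make ++t at its far tip, share two more edges, and end together. Thus all fillings at P end at one vertex Q.

Around a pole there is no defect, since one would force two facing sides v. So a pole gives E2.

From now on there is no pole, so there are half poles. If αδε is the only b-vertex, the same gluing is realised by the pentagon with α = β. So we may assume α = β.

**Step 2. Removing a defect.** A half pole has at most one defect. If it has one, both outermost sides are v.

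Let F be a lens at the half pole, next to the defect. After flipping the defect if necessary, N faces F with v, so F and N form a patch. Flipping this patch reverses F. The defect moves to the other side of F, or disappears if F is outermost. So flips remove the defect, and we may choose which outermost side becomes u.

**Step 3. Some sequence of flips produces a positive half pole.** Suppose not. Then the following holds in every tiling obtained by flips.

(∗) *Where a patch has a boundary angle −, no lens outside the patch has a tip.*

Indeed, such a vertex is a positive half pole either before or after flipping the patch.

Let P be a half pole, and let L be the lens with its corner − at P. In one direction, L has a tip at the next vertex P′. In the other direction it has +, +, and then a tip at a vertex Z. Let F be the outermost lens at P in this second direction.

*Suppose that, for some P, the outermost side along PP′ is v.* By Step 2, we may assume that F faces L with u. The first vertex along F and L is ++t, and starts a lens N.

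The vertex P′ contains − and t, so it is a half pole. Its filling next to L has + at Z, then −, and then a tip. In particular, Z contains no corner −.

The lens N faces F or L with u. The next vertex on that side is ++t, and starts a second lens. This lens faces F or L with u, because the next vertex cannot take a corner −. So it forms a patch with N. The patch has + at Z, then +, and then −. This last angle lies at the tip of the filling, contradicting (∗).

*So, for every P, the outermost side along PP′ is u.* Then there is no defect, and F faces L with v. The first vertex along F and L is +−, and the second is ++t and starts a lens N.

Suppose N faces L with v, so that its corner − lies at Z. Then N faces F with u, and the next vertex along F starts another lens. The far tip of F already has a corner +, so this lens faces F with u. It therefore forms a patch with N, contradicting (∗) at Z.

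So N faces F with v, and Z contains a corner + of N and the tip of L. Now N is placed like a filling, so it ends at Q. Hence Q is a negative half pole, and N is an outermost lens at Q, with outer side v. Apply the same argument at Q, with N in place of F. It gives a lens that starts at the second corner of this side and faces N with v. The corner − of this lens lies at Z. Then Z contains +, − and t, which is impossible.

**Step 4. The complement of H.** By Steps 2 and 3, after flips the tiling contains H. Its complement has angle + at j ≡ 0, 3 mod 4, and angle − at j ≡ 1, 2 mod 4. We claim that some angle − is filled by t^(q+1).

Suppose some angle + is filled by t^q. By the symmetry of the 12-gon, let it be at j = 0. The outermost lens has + at j = −1, so its outer side is u. At j = −2 it has + again, and a new lens starts. As in Step 1, this lens faces it with u. So the new lens follows the boundary with its side v, and ends at j = −6 together with the fillings. The angle − at j = −6 contains at least two tips, so it is filled by t^(q+1).

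Otherwise every angle + is filled by a single corner. Then each of the three edges from j = 4i + 3 to j = 4i + 4 lies in a lens side that runs entirely along the boundary. These three sides have twelve edges in all, so they cover the boundary. Two of their tips meet at an angle −, and the claim follows.

One boundary neighbour of this vertex has angle +, so the outermost side in that direction is u. Hence there is no defect. The sector is a copy of H, and it fills the complement.

**Step 5. Conclusion.** After flips, the tiling is one of E2, RE2, F₁E2, F₂E2, F₃E2. The first two contain no patch. The flips of F₁E2 give only F₁′E2.

It remains to relate F₃E2 to F₂E2. In F₂E2, the vertex j = 11 is a half pole. Flipping the patch reverses the outermost lens at j = 0 and creates a defect. Push this defect out on the other side, as in Step 2. We get a copy of H at the same vertex, with the opposite numbering.

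Flips preserve half poles, so the vertex now numbered 1 is a half pole. By Step 4, the tiling is F₃E2. Hence every remaining tiling is obtained from F₂E2 by flips.

Finally, a patch contains the vertex βδε. So if αδε is the only b-vertex, the tiling is E2 or RE2. ∎

The tilings in the theorem exist by Sections 2, 3.4 and 4. Proposition 1 classifies the tilings by symmetric pentagons. Propositions 2 to 5 exclude ε²⋯ for non-symmetric pentagons, and Propositions 6 to 10 classify the remaining tilings. This completes the proof of the theorem.
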